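# A short proof of Wasserstein stability for porous medium-type equations under a lower Ricci bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Ponti, Muratori and Orrieri proved well-posedness, an $L^1$–$L^\infty$ smoothing estimate and a $W_2$-stability estimate for $\partial_t\rho=\Delta P(\rho)$ on manifolds with Ricci curvature bounded below and a Sobolev inequality. We give a short proof of their whole theorem, with slightly better constants. Smoothing follows from one differential inequality, with no iteration. Stability follows from a pointwise inequality for Kantorovich potentials, in which curvature enters only through the Laplacian and Bishop comparison theorems. Both estimates are proved directly for arbitrary weak solutions, so uniqueness is immediate.

## 1. Introduction

### 1.1. The theorem

Let $X$ be a smooth, complete, connected Riemannian manifold of dimension $n\ge3$, compact or not, with distance $d$. Unmarked integrals are over $X$ with respect to volume. We identify densities with measures and write $H^1=W^{1,2}(X)$. We assume, with constants $K\ge0$, $C_S>0$, $c_1\ge c_0>0$ and $m>1$:

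* **(A1)** $\mathrm{Ric}\ge-K$.
* **(A2)** $\|f\|_{2^*}\le C_S(\|\nabla f\|_2+\|f\|_2)$ for $f\in H^1$, where $2^*=2n/(n-2)$.
* **(A3)** $P\in C^1([0,\infty))$, $P(0)=0$, and $c_0mr^{m-1}\le P'(r)\le c_1mr^{m-1}$.
* **(A4)** $rP'(r)\ge(1-\frac1n)P(r)$. Equivalently, $r^{1/n}P(r)/r$ is nondecreasing (McCann's condition).

Fix $M>0$. Let $\mathcal M$ be the space of nonnegative measures of mass $M$ with finite second moment, equipped with the Wasserstein distance $W_2$.

Following [DMO, Definition 2.3], a *Wasserstein solution* with datum $\mu_0\in\mathcal M$ is a measurable $\rho\ge0$ on $X\times(0,\infty)$ with these properties:

1. $\rho$, $P(\rho)$ and $\nabla P(\rho)$ lie in $L^2(X\times(\tau,T))$ whenever $0<\tau<T$.
2. $\iint\rho\,\partial_t\eta=\iint\nabla P(\rho)\cdot\nabla\eta$ for every $\eta\in W^{1,2}_c((0,\infty);L^2)$ with $\nabla\eta\in L^2(X\times(0,\infty))$.
3. The curve equal to $\mu_0$ at $t=0$ and to $\rho_t$ for $t>0$ is continuous in $(\mathcal M,W_2)$.

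Put
$$\gamma=\frac1{2+n(m-1)},\qquad \theta=tM^{m-1}.$$

**Theorem.** *Assume (A1)–(A4). Every $\mu_0\in\mathcal M$ is the datum of exactly one Wasserstein solution $\rho$. There is $C\ge1$, depending only on $n$, $C_S$ and $c_0$, such that*
$$\|\rho_t\|_\infty\le C\max\{t^{-n\gamma}M^{2\gamma},\,M\}\qquad(t>0).\tag{1}$$
*If $\sigma$ is the solution with datum $\nu_0\in\mathcal M$, then*
$$W_2(\rho_t,\sigma_t)\le\exp\Big(Kc_1\frac{C^{m-1}}{2\gamma}\max\{\theta^{2\gamma},\theta\}\Big)\,W_2(\mu_0,\nu_0)\qquad(t>0).\tag{2}$$

This contains the main theorem of De Ponti, Muratori and Orrieri [DMO, Theorem 2.4]. There, the maximum in (1) is a sum, $C$ is uniform for $m$ in bounded sets, and the exponent in (2) has an extra factor $2^{m-1}$.

### 1.2. Previous work and what is new

For $K=0$, estimate (2) is a contraction. This goes back to Otto [O] in Euclidean space, and to Sturm [S] and Otto–Westdickenberg [OW] on manifolds. The heat equation was treated for all $K$ by von Renesse and Sturm [RS]. For $K>0$ and $m>1$, the only proof of the theorem that I know is that of [DMO]. It rests on the Hamiltonian theory of Ambrosio, Mondino and Savaré [AMS].

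The contribution of this paper is a simpler proof, which uses no result of [DMO] or [AMS].

| Step | In [DMO] | Here |
|---|---|---|
| Smoothing | Moser iteration for approximate problems, then three time-shift iterations | One differential inequality (Lemma 2) |
| Mass, moments, continuity | Laplacian cut-offs, $L^1$-contraction, barriers for compact support | One energy estimate (Lemma 3) |
| Stability | Regularized $P$, linearized and adjoint equations, weak $\Gamma_2$-calculus, Hopf–Lax flow, regularized geodesics | One pointwise inequality (Lemma 4) and Gronwall's lemma |
| Existence for bounded data | Exhaustion by domains and quasilinear parabolic theory | A Lipschitz ODE and a weak limit (Section 4) |

The closest precursor of Lemma 4 is the computation of Bolley and Carrillo [BC]. They combine the Monge–Ampère equation, the arithmetic–geometric mean inequality and (A4) for smooth positive solutions on a Euclidean ball, using Caffarelli's regularity theory. We add curvature by comparison, in the spirit of [CMS]. We also truncate the cost, which makes the computation valid for weak solutions on a noncompact manifold. No displacement convexity or gradient-flow theory is needed.

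Lemma 2 combines Nash's argument [N] with a De Giorgi truncation whose level rises in time. Time-dependent levels have been used inside De Giorgi's iteration, for example in [KW]. Here the rising level replaces the iteration: it produces an $L^1$ damping term, and Nash's inequality then forces extinction in finite time. The same extinction mechanism appears for damped Schrödinger equations in [CG].

### 1.3. Standard facts used

Besides basic measure theory and Sobolev space theory, we use the following facts. None of them concerns a diffusion equation.

**(F1) Optimal transport** [V, Theorems 5.10, 6.9, 6.18]. For a bounded continuous cost $c$ and two measures of mass $M$, there are an optimal coupling $\pi$ and bounded *potentials*
$$\varphi(x)=\inf_y\{c(x,y)-\psi(y)\},\qquad\psi(y)=\inf_x\{c(x,y)-\varphi(x)\},$$
with $\varphi(x)+\psi(y)=c(x,y)$ for $\pi$-a.e. $(x,y)$. The space $(\mathcal M,W_2)$ is complete, and its convergence is narrow convergence together with convergence of second moments. Finitely supported measures are dense, and hence so are bounded densities.

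**(F2) Second derivatives of potentials** [CMS, Section 3 and Proposition 4.1]. Let $\psi$ be bounded and continuous, and let $\varphi(x)=\min_y\{\frac12d(x,y)^2-\psi(y)\}$. Locally in $x$, this is a minimum over a fixed compact set, as in [CMS]. Then $\varphi$ is locally semiconcave. By Alexandrov's theorem it has a Hessian at each point of a Borel set $D_\varphi$ of full measure.

For $x\in D_\varphi$ the minimizer is unique. It equals $y=F(x):=\exp_x(-\nabla\varphi(x))$, it is not a cut point of $x$, and $d(x,y)=|\nabla\varphi(x)|$. Moreover $F|_{D_\varphi}$ is differentiable at $x$, with
$$dF_x=(d\exp_x)_{-\nabla\varphi(x)}\circ S_x,\qquad S_x:=\mathrm{Hess}_x\big(\tfrac12d(\cdot,y)^2-\varphi\big)\ge0 .$$

We write $\Delta_a\varphi\in L^1_{\rm loc}$ for the trace of the pointwise Hessian. As for any semiconcave function, $\Delta\varphi\le\Delta_a\varphi$ in distributions, and the Hessian vanishes a.e. on $\{\nabla\varphi=0\}$.

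**(F3) Laplacian and Bishop comparison** [P]. Let $y=\exp_x\xi$ lie outside the cut locus of $x$, with $|\xi|=d(x,y)=d$. Put $\omega=d\sqrt{K/(n-1)}$. Under (A1),
$$\Delta\big(\tfrac12d(\cdot,y)^2\big)(x)\le1+(n-1)\,\omega\coth\omega\le n+\frac{Kd^2}3,$$
$$|\det(d\exp_x)_\xi|\le\Big(\frac{\sinh\omega}{\omega}\Big)^{n-1}\le e^{Kd^2/6}.$$

**(F4) The resolvent** [G]. For $h>0$, the resolvent $(1-h\Delta)^{-1}$ of the self-adjoint Laplacian preserves positivity and is a contraction in each $L^p$ norm, $1\le p\le\infty$.

We fix $o\in X$ and use the cut-offs $\chi_\ell=(1-\mathrm{dist}(\cdot,B_\ell(o)))_+$.

## 2. Two energy estimates

Call a measurable $\rho\ge0$ a *solution on $[a,b]$* if $\int\rho_t\le M$ for all $t$, $\rho\in L^2(a,b;L^2)$, $P(\rho)\in L^2(a,b;H^1)$, and
$$\int f(\rho_t-\rho_s)=-\int_s^t\!\!\int\nabla f\cdot\nabla P(\rho)\qquad\text{for all }s,t\in[a,b],\ f\in\mathrm{Lip}_c(X).\tag{3}$$
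By density, (3) holds for all $f\in H^1$ whenever $\rho_s,\rho_t\in L^2$.

A continuous curve in $\mathcal M$ is a Wasserstein solution exactly when it is a solution on every $[a,b]\subset(0,\infty)$. In one direction, test with $\eta=\zeta(t)f(x)$. In the other, use $f=\eta_t$ in (3) between $t$ and $t+h$, divide by $h$, integrate in $t$ and let $h\to0$.

We need the usual convexity form of the chain rule (cf. [AL]).

**Lemma 1.** *Let $\rho$ be a solution on $[a,b]$, let $\Phi\in C^1(\mathbb R)$ be convex and nonnegative, and let $\lambda\ge0$. Put $E(t)=\int\Phi(\rho_t-\lambda t)$ and $v_t=\Phi'(\rho_t-\lambda t)$. Suppose $E\in L^1(a,b)$ and $v\in L^2(a,b;H^1\cap L^1)$. Then $E$ agrees a.e. with an absolutely continuous function, and*
$$-E'(t)=\int\nabla v_t\cdot\nabla P(\rho_t)+\lambda\int v_t .$$

*Proof.* For fixed small $h$ and a.e. $t$, convexity and (3) give
$$E(t+h)-E(t)\ge\int v_t(\rho_{t+h}-\rho_t-\lambda h)=-\int_t^{t+h}\!\!\int\nabla v_t\cdot\nabla P(\rho_s)\,ds-\lambda h\int v_t .$$
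Divide by $h$ and let $h\to0$. The left side converges in distributions, and the right side in $L^1_{\rm loc}(a,b)$. The two signs of $h$ give opposite inequalities. ∎

**Lemma 2 (smoothing).** *Every Wasserstein solution satisfies (1) with*
$$C=2\max\{1,(2C_S)^n,\Gamma^{1/2}\},\qquad\Gamma=(n+4)^{n+2}(2C_S^2/c_0)^n .$$

*Proof.* Fix $T>0$ and set
$$k=\tfrac C2\max\{T^{-n\gamma}M^{2\gamma},M\},\qquad\lambda=k/T,$$
$$u_t=(\rho_t-k-\lambda t)_+,\qquad E(t)=\|u_t\|_2^2,\qquad L(t)=\|u_t\|_1\le M .$$
Since $P'\ge c_0k^{m-1}$ on $[k,\infty)$, we have $u_t=G_t(P(\rho_t))$ for a Lipschitz function $G_t$ with $G_t(0)=0$ and $0\le G_t'\le(c_0k^{m-1})^{-1}$. So Lemma 1 applies with $\Phi(r)=(r-k)_+^2$. For the continuous representative of $E$ on $(0,\infty)$, it gives
$$-E'\ge2c_0k^{m-1}\|\nabla u_t\|_2^2+2\lambda L .$$

The set $\{u_t>0\}$ has volume at most $M/k\le(2C_S)^{-n}$. By Hölder's inequality, $\|u_t\|_2\le\|u_t\|_{2^*}/(2C_S)$, so (A2) gives $\|u_t\|_{2^*}\le2C_S\|\nabla u_t\|_2$. Interpolating $L^2$ between $L^1$ and $L^{2^*}$ yields Nash's inequality
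$$E^{1+2/n}\le4C_S^2L^{4/n}\|\nabla u_t\|_2^2 .$$

Suppose that $E(T)>0$. Since $E$ is nonincreasing, it is positive on $(0,T]$. With $A=c_0k^{m-1}/(2C_S^2)$, we obtain
$$-E'\ge A\,E^{1+2/n}L^{-4/n}+\lambda L\qquad\text{a.e. on }(0,T).\tag{4}$$

On $(0,T/2)$, drop the last term and use $L\le M$. This gives $(E^{-2/n})'\ge\frac2nAM^{-4/n}$, so
$$E(T/2)^2\le n^n(AT)^{-n}M^4 .$$

On $(T/2,T)$, apply $x+y\ge x^{n/(n+4)}y^{4/(n+4)}$ to (4). The powers of $L$ cancel, leaving
$$-\big(E^{2/(n+4)}\big)'\ge\tfrac2{n+4}(A^n\lambda^4)^{1/(n+4)},\qquad\text{so}\qquad E(T/2)^2>(n+4)^{-n-4}(AT)^nk^4 .$$

The two bounds imply $(AT)^nk^2<(n+4)^{n+2}M^2$, that is, $k^{1/\gamma}T^n<\Gamma M^2$. But our choice of $k$ gives $k^{1/\gamma}T^n\ge(C/2)^{1/\gamma}M^2\ge\Gamma M^2$, because $1/\gamma>2$. This is a contradiction.

Hence $E=0$ on $[T,\infty)$, so $\rho_t\le k+\lambda t$ for a.e. $t>T$. Narrow continuity gives $\rho_T\le2k$. ∎

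**Lemma 3 (the flux is integrable).** *Let $\rho\le N$ be a solution on $[a,b]$, and put $I(t)=\int|\nabla P(\rho_t)|^2/\rho_t$, with $0/0=0$. Then*
$$\int_a^bI(t)\,dt\le\frac{c_1}{m-1}N^{m-1}M .\tag{5}$$
*Moreover, $\nabla P(\rho)\in L^2(a,b;L^1)$, and (3) holds for all bounded Lipschitz $f$. If $\rho_a\in\mathcal M$, then $\rho$ is a continuous curve in $(\mathcal M,W_2)$.*

*Proof.* For $\varepsilon>0$, define $\Phi$ by $\Phi(0)=0$ and $\Phi'(r)=\int_0^{r_+}P'(z)(z+\varepsilon)^{-1}dz$. Then $0\le\Phi(r)\le c_1r_+^m/(m-1)$. The function $v=\Phi'(\rho)$ is a Lipschitz function of $P(\rho)$, with
$$0\le v\le P(\rho)/\varepsilon\le c_1N^{m-1}\rho/\varepsilon,\qquad\nabla v=\frac{\nabla P(\rho)}{\rho+\varepsilon}.$$
Apply Lemma 1 with $\lambda=0$, integrate in time and let $\varepsilon\downarrow0$. This proves (5).

By Cauchy–Schwarz, $\|\nabla P(\rho_t)\|_1^2\le MI(t)$. For bounded Lipschitz $f$, we may therefore apply (3) to $\chi_\ell f$ and let $\ell\to\infty$. In particular, the mass is constant and the curve is narrowly continuous.

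Finally, let $q_\ell(t)=\int\min\{d(o,\cdot),\ell\}^2\rho_t$. By (3) and Cauchy–Schwarz, $|q_\ell'|\le2\sqrt{q_\ell I}$. Hence $|\sqrt{q_\ell(t)}-\sqrt{q_\ell(s)}|\le\int_s^t\sqrt I$ for $s<t$. Letting $\ell\to\infty$ shows that the second moment, if finite at time $a$, is finite and continuous on $[a,b]$. Now use (F1). ∎

## 3. Stability and uniqueness

For $R>0$ we use the truncated cost
$$c_R(x,y)=\tfrac12\min\{d(x,y),R\}^2 .$$
Its potentials are $R$-Lipschitz and have oscillation at most $R^2/2$. By Lemma 3, they are admissible test functions for bounded solutions.

**Lemma 4.** *Let $\rho,\sigma$ be bounded densities of mass $M$, with $P(\rho),P(\sigma)\in W^{1,1}(X)$. Suppose $P(\rho)\le\Lambda\rho$ and $P(\sigma)\le\Lambda\sigma$ for a constant $\Lambda$. Let $\pi,\varphi,\psi$ be given by (F1) for the cost $c_R$. Then*
$$-\int\nabla\varphi\cdot\nabla P(\rho)-\int\nabla\psi\cdot\nabla P(\sigma)\le2K\Lambda\int c_R\,d\pi .$$

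*Proof.* Fix Borel representatives of $\rho$ and $\sigma$. For $\pi$-a.e. $(x,y)$, both $\rho(x)$ and $\sigma(y)$ are positive. Put $p=P(\rho(x))/\rho(x)$ and $q=P(\sigma(y))/\sigma(y)$. We will prove that
$$p\,\Delta_a\varphi(x)+q\,\Delta_a\psi(y)\le K(p+q)\,c_R(x,y)\qquad\pi\text{-a.e.}\tag{6}$$

*Step 1: the truncation is harmless.* If $d(x,y)\ge R$, then $c_R(x,y)-\psi(y)\ge-\psi(x)$ by the oscillation bound. So such a point $y$ does no better than $x$ itself in the infimum defining $\varphi(x)$. Therefore
$$\varphi(x)=\min_y\{\tfrac12d(x,y)^2-\psi(y)\},$$
and (F2) applies to $\varphi$. By symmetry it applies to $\psi$.

For $\pi$-a.e. $(x,y)$ we have $x\in D_\varphi$, $y\in D_\psi$ and $\varphi(x)+\psi(y)=c_R(x,y)$. If $d(x,y)\ge R$, then $x$ maximizes $\varphi$ and $y$ maximizes $\psi$. If $d(x,y)<R$, then $y=F(x)$ and $|\nabla\varphi(x)|=d(x,y)=|\nabla\psi(y)|$. So there are two cases:

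* (a) $\nabla\varphi(x)=0$ and $\nabla\psi(y)=0$;
* (b) both gradients are nonzero, $d(x,y)<R$ and $y=F(x)$.

In case (a), both Hessians vanish $\pi$-a.e., and (6) is trivial.

*Step 2: case (b).* Let $Z\subset D_\varphi\cap\{\nabla\varphi\ne0\}$ be compact. By Step 1, $\pi$ sends all the mass of $Z$ into $F(Z)$. The area formula [F, 3.1.8 and 3.2.5] gives
$$\int_Z\rho\le\int_{F(Z)}\sigma\le\int_Z(\sigma\circ F)\,|\det dF| .$$
Since $Z$ is arbitrary, $\rho(x)\le\sigma(y)|\det dF_x|$ for $\pi$-a.e. pair in case (b). For such a pair, write $d=d(x,y)$ and
$$z=\Big(\frac{\rho(x)}{\sigma(y)}\Big)^{1/n},\qquad\alpha=n+\frac{Kd^2}3,\qquad\beta=ne^{-Kd^2/(6n)}\ge n-\frac{Kd^2}6 .$$
By (F2) and Bishop's inequality, $z^n\le e^{Kd^2/6}\det S_x$. Since $S_x\ge0$, the arithmetic–geometric mean inequality gives $\operatorname{tr}S_x\ge\beta z$. Laplacian comparison, and the same argument with the two measures exchanged, now give
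$$\Delta_a\varphi(x)\le\alpha-\beta z,\qquad\Delta_a\psi(y)\le\alpha-\beta/z .$$
By (A4), $(z-1)(pz-q)\ge0$, which is the same as $pz+q/z\ge p+q$. Hence
$$p\,\Delta_a\varphi(x)+q\,\Delta_a\psi(y)\le(\alpha-\beta)(p+q)\le\big(\tfrac13+\tfrac16\big)Kd^2(p+q).$$
This proves (6).

*Step 3: integration by parts.* By mollification, we may test $\Delta\varphi\le\Delta_a\varphi$ against the nonnegative, bounded, compactly supported $W^{1,1}$ function $\chi_\ell P(\rho)$:
$$-\int\nabla\varphi\cdot\nabla(\chi_\ell P(\rho))\le\int\chi_\ell P(\rho)\,\Delta_a\varphi .$$
Since $S_x\ge0$ and $|\nabla\varphi|\le R$, (F3) gives $\Delta_a\varphi\le n+KR^2/3$. So we may let $\ell\to\infty$, by dominated convergence on the left and Fatou's lemma on the right:
$$-\int\nabla\varphi\cdot\nabla P(\rho)\le\int P(\rho)\,\Delta_a\varphi=\int p\,\Delta_a\varphi(x)\,d\pi .$$
Add the same inequality for $\psi$, and use (6) with $p+q\le2\Lambda$. ∎

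**Proof of (2) and of uniqueness.** Let $\rho,\sigma$ be any two Wasserstein solutions. By Lemma 2, (A3) and the identity $n\gamma(m-1)=1-2\gamma$, both $P(\rho_t)/\rho_t$ and $P(\sigma_t)/\sigma_t$ are at most
$$\Lambda(t)=c_1C^{m-1}M^{m-1}\max\{(tM^{m-1})^{2\gamma-1},1\}.$$

Let $Q_R(t)$ be the optimal $c_R$-cost between $\rho_t$ and $\sigma_t$, with potentials $\varphi_t,\psi_t$. These satisfy $\varphi_t(x)+\psi_t(y)\le c_R(x,y)$ everywhere, so $Q_R(s)\ge\int\varphi_t\rho_s+\int\psi_t\sigma_s$, with equality at $s=t$. By Lemma 3, for all $s,t>0$,
$$Q_R(t)-Q_R(s)\le-\int_s^t\!\!\int\big(\nabla\varphi_t\cdot\nabla P(\rho_r)+\nabla\psi_t\cdot\nabla P(\sigma_r)\big)\,dr .\tag{7}$$
The potentials are $R$-Lipschitz, and the two fluxes lie in $L^1_{\rm loc}((0,\infty);L^1)$. Since (7) holds for either order of $s$ and $t$, the function $Q_R$ is locally absolutely continuous.

Almost every $t$ is a point of differentiability of $Q_R$ and a Lebesgue point of both $L^1$-valued fluxes. At such a $t$, divide (7) by $t-s$ and let $s\uparrow t$. Lemma 4 gives $Q_R'(t)\le2K\Lambda(t)Q_R(t)$. By Gronwall's lemma,
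$$Q_R(t)\le\tfrac12\,e^{2K\int_s^t\Lambda}\,W_2(\rho_s,\sigma_s)^2\qquad(0<s<t).$$

As $R\to\infty$, $Q_R(t)$ increases to $\frac12W_2(\rho_t,\sigma_t)^2$. Indeed, the optimal couplings have a narrow limit point $\pi$, and $\int c_{R'}\,d\pi\le\lim_RQ_R(t)$ for every $R'$. Letting $R\to\infty$ and then $s\downarrow0$, we get
$$W_2(\rho_t,\sigma_t)\le e^{K\int_0^t\Lambda}\,W_2(\mu_0,\nu_0).$$
Finally, since $2\gamma<1$,
$$\int_0^t\Lambda=c_1C^{m-1}\int_0^\theta\max\{r^{2\gamma-1},1\}\,dr\le\frac{c_1C^{m-1}}{2\gamma}\max\{\theta^{2\gamma},\theta\}.$$
This proves (2). Taking $\nu_0=\mu_0$ gives uniqueness. ∎

## 4. Existence

We use Yosida's approximation of the Laplacian. One classical monotonicity argument handles both limits that arise.

**Lemma 5.** *Let $0\le u^j_t\le N$ and $\int u^j_t\le M$ for $t\in[a,b]$. Let $w^j$ be bounded in $L^2(a,b;H^1)$, with $w^j-P(u^j)\to0$ in $L^2(a,b;L^2)$. Suppose (3) holds with $(u^j,w^j)$ in place of $(\rho,P(\rho))$. Then, along a subsequence, $u^j_t\rightharpoonup\rho_t$ in $L^2$ for every $t$, where $\rho\le N$ is a solution on $[a,b]$.*

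*Proof.* Pass to a subsequence with $u^j_a$ weakly convergent in $L^2$ and $w^j\rightharpoonup w$ in $L^2(a,b;H^1)$. By (3) and the bound $\|u^j_t\|_2^2\le NM$, the sequence $u^j_t$ has a weak limit $\rho_t$ for every $t$. The limit satisfies $0\le\rho_t\le N$ and $\int\rho_t\le M$, and (3) holds for $(\rho,w)$. It remains to show that $w=P(\rho)$.

Let $0\le\chi\in C_c^\infty(X)$. By Rellich's theorem, $\chi(u^j_t-\rho_t)\to0$ strongly in $(H^1)'$ for each $t$. By dominated convergence, this also holds in $L^2(a,b;(H^1)')$. Thus $\iint\chi(u^j-\rho)w^j\to0$. Since $w^j-P(u^j)\to0$ strongly and $u^j\rightharpoonup\rho$ weakly in $L^2$, it follows that
$$\iint\chi\,|P(u^j)-P(\rho)|^2\le\Big(\max_{[0,N]}P'\Big)\iint\chi\,(u^j-\rho)\big(P(u^j)-P(\rho)\big)\longrightarrow0 .$$
Hence $w=P(\rho)$. ∎

**Bounded data.** Let $\rho_0\in\mathcal M$ be a density with $\rho_0\le N$, and put $\tilde P(r)=P(\min\{r_+,N\})$. For $h>0$, consider
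$$u'=\frac{w-\tilde P(u)}h=\Delta w,\qquad w=(1-h\Delta)^{-1}\tilde P(u),\qquad u(0)=\rho_0 .$$
By (F4), this is an ODE in the Banach space $L^1\cap L^\infty$ with a globally Lipschitz right side. So it has a global $C^1$ solution.

Again by (F4), $0\le w\le P(N)$. Thus $u'\ge0$ where $u\le0$, and $u'\le0$ where $u\ge N$. So $\int(u_-^2+(u-N)_+^2)$ is nonincreasing, which gives $0\le u\le N$ and $\tilde P(u)=P(u)$. Also $\int w\le\int P(u)$, so $\int u_t\le M$.

Let $\Psi(r)=\int_0^rP$. Since $P(u)=w-h\Delta w$,
$$\frac d{dt}\int\Psi(u)=\int(w-h\Delta w)\,\Delta w=-\|\nabla w\|_2^2-\frac1h\|w-P(u)\|_2^2 .$$
Together with $\|w\|_2\le\|P(u)\|_2$, this verifies the hypotheses of Lemma 5 on every $[0,T]$ as $h\to0$. A diagonal subsequence gives a bounded solution on every $[0,T]$ that starts from $\rho_0$. By Lemma 3 it is continuous in $(\mathcal M,W_2)$, so it is a Wasserstein solution.

**General data.** Given $\mu_0\in\mathcal M$, choose bounded densities $\rho^j_0\to\mu_0$ in $(\mathcal M,W_2)$, and let $\rho^j$ be the corresponding solutions. By (2) and completeness, they converge locally uniformly on $[0,\infty)$ to a continuous curve in $\mathcal M$ that starts at $\mu_0$.

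Fix $[a,b]\subset(0,\infty)$. By (1), the $\rho^j$ have a common bound $N$ on this interval. By (5) and the inequality $\|\nabla P(\rho_t)\|_2^2\le NI(t)$, the sequence $P(\rho^j)$ is bounded in $L^2(a,b;H^1)$. Lemma 5, with $w^j=P(\rho^j)$, shows that the limit curve is a solution on $[a,b]$. It is therefore a Wasserstein solution with datum $\mu_0$.

This completes the proof of the Theorem. ∎

## 5. Complement: sharpness for small times

The companion result [DMO, Theorem 2.5] says that the power $\theta^{2\gamma}$ in (2) is optimal. It is not needed above, but it also follows quickly from our estimates.

**Proposition.** *Let $X$ be hyperbolic space of sectional curvature $-K<0$, and let $P(r)=r^m$. Let $\rho,\sigma$ have data $M\delta_x$, $M\delta_y$, where $0<\delta:=d(x,y)\le K^{-1/2}$. There is $\kappa=\kappa(n,m)>0$ such that, for $0<t<\bar t(\delta,n,K,m,M)$,*
$$W_2(\rho_t,\sigma_t)\ge(1+\kappa K\theta^{2\gamma})\,W_2(M\delta_x,M\delta_y).$$

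*Proof.* Rescale the metric and the density, with new time variable $K^{1/(2\gamma)}\theta$, so that $K=M=1$. Let $t\le1$ and $r=d(x,\cdot)$. Implicit constants depend only on $n$ and $m$. By (1), $\rho_t^m\lesssim t^{2\gamma-1}\rho_t$.

By (5) and Cauchy–Schwarz, $(1+r)|\nabla P(\rho)|$ is integrable on $X\times[s,t]$ for $s>0$. Let $f$ be smooth with $|\nabla f|+|\Delta f|\lesssim1+r$. Applying (3) to $\chi_\ell f$, letting $\ell\to\infty$, integrating by parts and letting $s\downarrow0$ gives
$$\int f\rho_t=f(x)+\int_0^t\!\!\int\rho^m\,\Delta f .\tag{8}$$

For $f=r^2$, Gronwall's lemma yields $\int r^2\rho_t\lesssim t^{2\gamma}$. So half of the mass lies in a ball of volume $\lesssim t^{n\gamma}$. Hölder's inequality then gives
$$\int\rho_t^m\gtrsim t^{2\gamma-1},\qquad\int r\rho_t^m\lesssim t^{3\gamma-1}.$$

Let $g$ be the signed distance to the hyperplane bisecting the segment $[x,y]$ orthogonally, with $g(x)=\delta/2=-g(y)$. It is smooth and $1$-Lipschitz, and
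$$\Delta g=(n-1)\tanh g\ge(n-1)(\delta/4-r).$$
By (8), $\int g\rho_t\ge\delta/2+\kappa\delta t^{2\gamma}-O(t^{3\gamma})$ for some $\kappa(n,m)>0$. The same bound holds for $-\int g\sigma_t$. Hence, for small $t$,
$$W_2(\rho_t,\sigma_t)\ge\int g(\rho_t-\sigma_t)\ge\delta(1+\kappa t^{2\gamma}).\qquad∎$$
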